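\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf Logarithmic divergence of phonon damping at the point X\\
in fcc crystals with a hard interatomic potential} \vskip 10mm

{\bf Abstract} \vskip 5mm
\parbox{123mm}{
The three-phonon damping of longitudinal phonons near the point X of an fcc
crystal is studied analytically. It is proved that for central forces between
nearest neighbors the damping given by second-order perturbation theory is
infinite at X, at every temperature and for every potential. The cause is a
line in the Brillouin zone along which both transverse branches have exactly
half the frequency of the X phonon. For nearby wave vectors and force constants
the damping is at least an explicit coefficient times $\ln(1/\varepsilon)$,
where $\varepsilon$ measures the departure from this limit, and the frequency
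shift has an accompanying step. This gives a mechanism for the anomaly found
numerically in Ir, and shows that it grows without bound with the hardness of
the potential.
}
\end{center}
\vskip 5mm

The damping and the frequency shift of phonons are the most direct measures of
anharmonicity in a crystal. Their second-order theory is long established
(Refs.~1, 2), but it leads to integrals over the Brillouin zone which in practice
are evaluated numerically. For fcc metals Katsnelson, Trefilov, and Khromov
(Ref.~3) did this over the whole zone. They found a sharp dependence on the
wave vector, relative effects of at most 10--20\% at melting, and, in Ir, the
largest effects for longitudinal phonons near X. They suggested that X is
singled out when the interatomic potential is ``hard'', and remarked that simple
arguments based on frequency denominators do not account for this (see also
Ref.~4). Linewidths in fcc metals have since been computed from first
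principles (Refs.~5, 6), and in Al compared with neutron data and molecular
dynamics (Ref.~7). These calculations have a finite resolution and give finite
widths. This is also what one expects in three dimensions, where ordinary van
Hove singularities (Ref.~8) leave the two-phonon density of states bounded.
Logarithmic singularities of decay rates are familiar for magnons in two
dimensions (Ref.~9), and whole lines of van Hove points occur in one-electron
spectra of the fcc lattice (Ref.~10). In the present letter it is shown that
in the limit of a hard potential such a line lies exactly on the decay surface of
the X phonon, so that its damping diverges. The limiting model is the standard
one, already used in Ref.~1, but to our knowledge the divergence has not been
noticed.

We call the \emph{reference crystal} the fcc lattice of atoms of mass $M$ with a
pair potential $\varphi$ acting between nearest neighbors at distance $r$, where
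$\varphi'(r)=0$ and $f=\varphi''(r)>0$. Lattice vectors are measured in halves
of the cube edge, so that ${\bf X}=(\pi,0,0)$. Put $c_i=\cos q_i$,
$s_i=\sin q_i$. In units of $\omega_0^2=2f/M$ the dynamical matrix is
\begin{equation}
D_{ii}=2-c_i(c_j+c_l),\qquad D_{ij}=s_is_j, \label{D}
\end{equation}
where $i,j,l$ are distinct. Since $D({\bf X})={\rm diag}(4,2,2)$, the
longitudinal phonon at X is nondegenerate, is polarized along $x$, and has the
frequency $\omega_X=2\omega_0$. The amplitude for the decay
${\bf k}\to{\bf q}+{\bf q}'$ with polarizations ${\bf e}_0,{\bf e},{\bf e}'$ is
\begin{gather}
V=2i\sum_{\bf R}\Phi_{\bf R}[{\bf e}_0,{\bf e},{\bf e}']\,
(\sin{\bf qR}+\sin{\bf q}'{\bf R}-\sin{\bf kR}), \label{V}\\
\Phi_{\bf R}^{ijl}=A\hat R_i\hat R_j\hat R_l
+B(\delta_{ij}\hat R_l+\delta_{il}\hat R_j+\delta_{jl}\hat R_i). \notag
\end{gather}
Here ${\bf R}$ runs over the six bonds $(1,\pm1,0)$, $(1,0,\pm1)$, $(0,1,\pm1)$,
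$\hat{\bf R}$ is the unit vector, $A=\varphi'''-3\varphi''/r$, and
$B=\varphi''/r$. Below $A$ and $B$ may be any numbers, not both zero. The
second-order damping (the full width) is (Refs.~1, 2)
\begin{equation}
\Gamma({\bf k},\omega)=\frac{\pi\hbar}{8M^3\omega_{\bf k}}
\Big\langle\sum_{1,2}\frac{|V|^2}{\omega_1\omega_2}
\big[(1+N_1+N_2)\,d(\omega_1+\omega_2)+(N_1-N_2)\,d(\omega_2-\omega_1)\big]
\Big\rangle. \label{G}
\end{equation}
The brackets denote the average over ${\bf q}$, the sum is over the branches at
${\bf q}$ and ${\bf k}-{\bf q}$, $N_1$ and $N_2$ are Bose factors, and
$d(E)=\delta_\eta(\omega-E)-\delta_\eta(\omega+E)$, with $\delta_\eta$ the
Lorentzian of half-width $\eta$. By $\eta=0$ we mean the lower limit as
$\eta\to0$. For $\eta=0$, $\omega=\omega_{\bf k}$ and high temperatures, (\ref{G})
is Eq.~(5) of Ref.~3. For $\omega>0$ both terms in the square brackets are
nonnegative.

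The main result concerns any family of stable fcc crystals, wave vectors,
frequencies and temperatures, labeled by $\varepsilon\to0$, with the following
properties.
\begin{enumerate}
\item[(i)] The dynamical matrix and its first derivatives in ${\bf q}$ differ
from those of (\ref{D}) by $O(\varepsilon)$.
\item[(ii)] $|{\bf k}-{\bf X}|$, $|\omega/\omega_X-1|$ and $\eta/\omega_X$ are
$O(\varepsilon)$.
\item[(iii)] The three-phonon amplitude, as a trilinear form in the
polarizations, tends uniformly to (\ref{V}).
\end{enumerate}
The forces need not be central or confined to nearest neighbors.
\emph{For every such family the damping of the longitudinal branch satisfies}
\begin{equation}
\liminf_{\varepsilon\to0}\;
\frac{f^3}{E_T}\,\frac{\Gamma({\bf k},\omega)/\omega_X}{\ln(1/\varepsilon)}
\;\ge\;\frac{K}{2\pi^2},\qquad
E_T=\frac{\hbar\omega_X}{4}\coth\frac{\hbar\omega_X}{4T}, \label{main}
\end{equation}
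\emph{where}
\begin{equation}
K=\int_0^1dp\sum_{w}\frac{\sqrt p\;h^2}{\sqrt{w(1-nw)}\;|P'(w)|},
\qquad n=3-2p, \label{K}
\end{equation}
\emph{the sum is over the roots of the cubic $P(w)$ in $0<w<1/n$, and}
\begin{align}
P(w)&=8(1-p)\,w\,Q(w)-p\,[(8-6p)w-1]^2, \notag\\
Q(w)&=2(2-p)(6-5p)w^2-(8-5p)w+1, \label{P}\\
h&=A(1-2pw)+4B(1+2w-4pw). \notag
\end{align}
\emph{One always has $K>0$, and $K>A^2/8$ if $B=0$.}

The origin of the logarithm is seen on writing (\ref{D}) as
\begin{equation}
D-1={\bf s}{\bf s}^T+{\rm diag}\,[\,c_i(c_i-c_j-c_l)\,],
\qquad {\bf s}=(s_1,s_2,s_3). \label{rank}
\end{equation}
The diagonal matrix vanishes when $c_1=0$ and $c_2=c_3$. Hence along the whole
line ${\bf q}=(\pi/2,y,y)$, which joins the midpoint of $\Gamma$--X to L, the
matrix $D-1$ has rank one, and both transverse phonons have the frequency
$\omega_0=\omega_X/2$. The same is true at ${\bf X}-{\bf q}$, so the decay is
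resonant at every point of the line. Off the line the two branches split
linearly. We shall see that the linear terms cancel when one product of the
decay is on the upper branch and the other on the lower, and that the remaining
quadratic term changes sign around the line. Each cross section of the line then
acts as a two-dimensional saddle point.

To prove (\ref{main}) we first expand the spectrum of the reference crystal at
${\bf k}={\bf X}$. The average over the zone equals the average over the cube
$|q_i|\le\pi$. Its eight octants are equivalent, and we work in $0<q_i<\pi$. Put
\[
c_1=u,\qquad c_2=m+v,\qquad c_3=m-v,\qquad p=m^2,\qquad 0<|m|<1 .
\]
With $g=m^2-v^2$, the determinant $\chi=\det(D-1-\mu)$ is
\begin{align*}
\chi={}&-\mu^3+(3-2g-4mu)\mu^2-[2u^2-8mu+8v^2+3gu(u+2m)]\,\mu\\
&+u^2(5m^2+3v^2-4g^2)-2mu^3-4v^2(g+2mu).
\end{align*}
Its terms of lowest degree in $(\mu,u,v)$, the second and the third, are
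\begin{equation}
\chi_2=ab-4pv^2,\qquad \chi_3=-a\,[\mu(\mu+3mu)+2u^2+8v^2], \label{chi}
\end{equation}
where $a=\mu+mu$ and $b=n\mu+(2n-1)mu$. Introduce a signed radius $\rho$ and an
angle $0\le\theta<\pi$ by
\begin{equation}
mu=\frac{\rho\cos2\theta}{2(1-p)},\qquad
mv=\frac{\rho\sin2\theta}{4\sqrt n},\qquad w=\frac{\sin^2\theta}{n}. \label{polar}
\end{equation}
Then $\chi_2$ vanishes at
\[
\mu=\mu_1=\rho\,\frac{(8-6p)w-1}{2(1-p)},
\]
where $a=\rho w$, $b=\rho(1-nw)$, and $\partial\chi_2/\partial\mu=na+b=\rho$.
The coordinates (\ref{polar}) cover each point $(u,v)\ne0$ twice: $\rho>0$ gives
the upper transverse branch and $\rho<0$ the lower. The gap between them is
$|\rho|/n+O(\rho^2)$. The implicit function theorem, applied to $\chi/\rho^2$ as
a function of $\mu/\rho$, shows that the root $\mu(\rho,\theta,m)$ is analytic up to
and including $\rho=0$. Thus $\mu=\mu_1+\mu_2+O(\rho^3)$ with
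\[
\mu_2=-\frac{\chi_3}{\rho}=w\,[\mu_1(\mu_1+3mu)+2u^2+8v^2]
=\rho^2\,\frac{w\,Q(w)}{2p(1-p)} ,
\]
where we used (\ref{polar}) and $8v^2=2\rho^2w(1-nw)/p$.

Passing from ${\bf q}$ to ${\bf X}-{\bf q}$ changes the sign of $u$ and reflects
the $x$ component of the polarization. Since $\chi$ is even in $v$, the opposite
transverse branch at ${\bf X}-{\bf q}$ has the eigenvalue
$1+\mu(-\rho,\theta,m)$. The detuning $\Omega=(\omega_1+\omega_2-\omega)/\omega_0$
of this pair at $\omega=\omega_X$ is therefore even in $\rho$:
\begin{equation}
\begin{split}
\Omega&=\sqrt{1+\mu(\rho)}+\sqrt{1+\mu(-\rho)}-2
=\mu_2-\tfrac14\mu_1^2+O(\rho^4)\\
&=\rho^2F(\theta)+O(\rho^4),\qquad F=\frac{P(w)}{16p(1-p)^2}.
\end{split} \label{Om}
\end{equation}
By analyticity this expansion may be differentiated in $\theta$.

Next we find the amplitude. On the line, the plane orthogonal to ${\bf s}$ has
the basis
\[
{\bf t}_1=\frac{(0,1,-1)}{\sqrt2},\qquad
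{\bf t}_2=\frac{(-2\sqrt{1-p},\,1,\,1)}{\sqrt{2n}} .
\]
The variation of ${\bf s}{\bf s}^T$ has no first-order matrix elements in this
plane. By (\ref{rank}), the matrix $D-1-\mu_1$ restricted to it is, to first order,
\[
\begin{pmatrix}-a&2mv/\sqrt n\\ 2mv/\sqrt n&-b/n\end{pmatrix}
=-\frac{\rho}{n}\begin{pmatrix}\sin^2\theta&-\sin\theta\cos\theta\\
-\sin\theta\cos\theta&\cos^2\theta\end{pmatrix}.
\]
As $\rho\to0$, therefore, ${\bf e}\to{\bf t}_1\cos\theta+{\bf t}_2\sin\theta$.
Likewise ${\bf e}'$ tends to ${\bf t}_1\cos\theta-{\bf t}_2\sin\theta$ with its
$x$ component reversed. This gives
\[
e_xe'_x=2(1-p)w,\qquad e_ye'_y+e_ze'_z=1-(n+1)w .
\]
At ${\bf k}={\bf X}$ the bracket in (\ref{V}) vanishes for the two bonds with
$R_x=0$. For the other four it equals $2\sin{\bf qR}$, which is $2m$ on the line.
Summing over them with ${\bf e}_0=(1,0,0)$, we obtain
\begin{equation}
V=2\sqrt2\,im\,[(2A+12B)\,e_xe'_x+(A+4B)(e_ye'_y+e_ze'_z)]=2\sqrt2\,im\,h .
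\label{Vline}
\end{equation}

We can now bound (\ref{G}) for a family satisfying (i)--(iii). For all but
finitely many $p$ the roots of $P$ are simple and different from $1/n$. Indeed,
the discriminant and $P(1/n)$ are rational in $p$, and they do not vanish at
$p=0$, where $P=8w(24w^2-8w+1)$. Fix a compact set of values of $m$ in $0<|m|<1$ that avoids
these exceptions. On it each root in $0<w<1/n$ gives two simple zeros $\theta_j$
of $F$. Since the integrand of (\ref{G}) is nonnegative, we may keep only the
decay into the pair of branches just considered, and only the region
\begin{equation}
L\sqrt\varepsilon\le|\rho|\le\rho_0,\qquad|\theta-\theta_j|\le\gamma .
\label{reg}
\end{equation}
The limits will be taken in this order: $\varepsilon\to0$, then $L\to\infty$ and
$\rho_0\to0$, then $\gamma\to0$. The symbol $o(1)$ refers to this sequence.

By (i) and (ii), the dynamical matrices at ${\bf q}$ and ${\bf k}-{\bf q}$ differ
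by $O(\varepsilon)$, together with their first derivatives, from $D({\bf q})$ and
$D({\bf X}-{\bf q})$. In (\ref{reg}) the gaps are at least of order
$|\rho|\gg\varepsilon$. Hence the eigenvalues change by $O(\varepsilon)$ and the
eigenvectors by $O(\varepsilon/|\rho|)$. The derivative of an eigenvalue with respect to
$\theta$ is ${\bf e}^T(\partial_\theta D){\bf e}$, and $\partial_\theta{\bf q}=O(\rho)$,
so this derivative also changes by $O(\varepsilon)$. It follows that
\[
\Omega=\rho^2F+O(\rho^4+\varepsilon),\qquad
\partial_\theta\Omega=\rho^2F'+O(\rho^4+\varepsilon).
\]
On the interval $|\theta-\theta_j|\le\gamma$ we thus have
$|\partial_\theta\Omega|\le\rho^2|F'(\theta_j)|(1+o(1))$. At its two ends
$\Omega$ has opposite signs and modulus at least $c\gamma\rho^2$, with $c>0$ fixed.
With $\bar\eta=\eta/\omega_0=O(\varepsilon)$, this gives
\begin{equation}
\int d\theta\,\delta_{\bar\eta}(\Omega)\ge
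\frac{1}{\max|\partial_\theta\Omega|}
\int_{-c\gamma\rho^2}^{c\gamma\rho^2}\delta_{\bar\eta}(t)\,dt
\ge\frac{1-o(1)}{\rho^2|F'(\theta_j)|}. \label{one}
\end{equation}
The estimate is uniform as $\eta\to0$. The remaining factors are slowly varying.
By (iii) and (\ref{Vline}), $|V|^2=8ph^2+o(1)$. The term
$\delta_\eta(\omega+\omega_1+\omega_2)$ is $O(\varepsilon)$. Finally,
$1+N_1+N_2=(2E_T/\hbar\omega_0)(1+o(1))$ uniformly in $T$, because
$|d\ln\coth x/d\ln x|\le1$.

From (\ref{polar}) and (\ref{Om}) we have
\begin{gather*}
d^3q=\frac{2\,du\,dv\,dm}{s_1s_2s_3}
=\frac{(1+o(1))\,|\rho|\,d\rho\,d\theta\,dm}{2p(1-p)^2\sqrt n},\\
|F'(\theta_j)|=\frac{|P'(w)|\sqrt{w(1-nw)}}{8p(1-p)^2\sqrt n}.
\end{gather*}
The other octants are treated in the same way, since reflections preserve
(i)--(iii). Counting two angles for each root, we find
\[
\Big\langle\sum|V|^2\delta_{\bar\eta}(\Omega)\Big\rangle\ge
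\frac{64}{\pi^3}\int\frac{d\rho}{|\rho|}\int dm
\sum_w\frac{p\,h^2-o(1)}{\sqrt{w(1-nw)}\,|P'(w)|}.
\]
The integral over both signs of $\rho$ is
$\ln(1/\varepsilon)+2\ln(\rho_0/L)$. When the compact set is enlarged to fill
$(-1,1)$, the integral over $m$ tends to $K$. Since $M\omega_0^2=2f$, the factor
that converts the left side into $\Gamma/\omega_X$ is $\pi E_T/(128f^3)$. This
proves (\ref{main}).

It remains to show that $K$ is positive. For $0<p<1$ put $w_*=p/(8-6p)<1/n$. Then
\[
P(0)=-p<0,\qquad
P(w_*)=\frac{8p^2(1-p)^2(48-56p+17p^2)}{(8-6p)^3}>0,
\]
so $P$ crosses zero upward at some $w\in(0,w_*)$. As $p\to0$ this root tends to
zero and $h\to A+4B$. If instead $A+4B=0$, then $h=8B(1-p)w\ne0$. In either case
$K>0$. For an explicit bound, note that
\[
P'(w)-P'(0)=-2w\big\{p(8-6p)^2+8(1-p)[\,8-5p-3(2-p)(6-5p)w\,]\big\}
\]
is negative for $0<w\le w_*$, because $3(2-p)(6-5p)w_*\le9/4$. At the root in
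question, whenever it is simple, we therefore have
$0<P'\le8+8p-12p^2\le28/3$. We also have $p/w\ge8-6p\ge2(2-p)^2$ and, if $B=0$,
$h/A\ge1-p^2$. This root alone gives
\[
K\ge\frac{3\sqrt2}{28}A^2\int_0^1(2-p)(1-p^2)^2dp
=\frac{27\sqrt2}{280}A^2>\frac{A^2}{8},
\]
and the proof is complete.

Let us turn to the consequences. In the reference crystal itself
$\Gamma({\bf X},\omega_X)$ is infinite, even at $T=0$. A calculation with
smeared $\delta$ functions does not converge at this point, but grows at least as
$\ln(1/\eta)$, which is slow enough to be overlooked. Without smearing, the damping
$\Gamma({\bf k},\omega_{\bf k})$ grows at least as $\ln(1/|{\bf k}-{\bf X}|)$ on
approaching X from any direction, in particular along $\Gamma$--X and X--W. The
four-phonon and quasiharmonic shifts remain bounded there. Close to X the
three-phonon part of the complex frequency correction thus exceeds them in
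modulus, however large the fourth derivative of the potential. The temperature
enters (\ref{main}) only through $E_T$, and
$0\le E_T/T-1\le(\hbar\omega_X/T)^2/48$. The coefficient of the logarithm is
therefore within 19\% of its classical form already at $T=\hbar\omega_X/3$, in line
with the early onset of high-temperature behavior noted in Ref.~3.

The role of hardness can now be made precise. For a pair potential acting between
all atoms, condition (i) holds with
\[
\varepsilon=\frac{|\varphi'(r)|}{rf}
+\frac1f\sum_{|{\bf R}|>r}\frac{R}{r}
\Big(|\varphi''(R)|+\frac{|\varphi'(R)|}{R}\Big),
\]
where the sum is over the more distant lattice sites. For
$\varphi\propto R^{-\beta}$ this is $O(1/\beta)$. For the Morse potential
$\varphi\propto e^{-2\beta(R/r-1)}-2e^{-\beta(R/r-1)}$ it is
$O(e^{-(\sqrt2-1)\beta})$. In both cases the cubic constants divided by
$\varphi'''(r)$ tend, as $\beta\to\infty$, to those of (\ref{V}) with $A=1$,
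$B=0$. Since $\Gamma$ and $K$ are both quadratic in these constants, (\ref{main})
gives, for all sufficiently large $\beta$,
\begin{equation}
\frac{\Gamma({\bf X},\omega_{\bf X})}{\omega_X}\ge
\frac{1}{16\pi^2}\,\frac{E_T\,\varphi'''(r)^2}{f^3}\times
\begin{cases}\ln\beta&\text{(inverse power)},\\
(\sqrt2-1)\beta&\text{(Morse)}.\end{cases} \label{hard}
\end{equation}
The ratio $E_T\varphi'''^2/f^3$ is the usual dimensionless measure of cubic
anharmonicity. At a fixed value of this ratio, the second-order damping at X
increases without limit as the potential becomes harder. This establishes the
link between hardness and the X anomaly suggested in Ref.~3. It does not conflict
with the figure of 10--20\% found there for particular metals, but it shows that
second-order theory admits no such bound for fcc crystals in general, even at
a given strength of anharmonicity.

The singularity also affects the three-phonon frequency shift, which is given by
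the dispersion relation
\[
\Delta^3(\omega)=\frac1{2\pi}\,{\rm v.p.}\!\int_{-\infty}^{\infty}
\frac{\Gamma({\bf X},\omega')\,d\omega'}{\omega-\omega'} .
\]
Take the reference crystal with $\eta>0$, measure frequencies in units of
$\omega_X$, and put $\sigma(\tau)=\Delta^3(1+\tau)-\Delta^3(1-\tau)$.
Interchanging the integrations gives
\begin{gather*}
\int_\eta^{\tau_0}\sigma(\tau)\frac{d\tau}{\tau}
=\frac1{2\pi}\int\Gamma({\bf X},1+t)\,[\kappa_\eta(t)-\kappa_{\tau_0}(t)]\,dt,\\
\kappa_\tau(t)=\frac1{|t|}\ln\Big|\frac{\tau+|t|}{\tau-|t|}\Big| .
\end{gather*}
The kernel $\kappa_\tau$ is positive and has the integral $\pi^2$. Now $\Gamma$ is
the Lorentzian smoothing of a measure of finite total variation, and the
logarithmic potential of such a measure is finite almost everywhere. For almost
every $\tau_0$ the term with $\kappa_{\tau_0}$ therefore stays bounded as
$\eta\to0$. In the term with $\kappa_\eta$ the negative frequencies contribute
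$O(\eta)$. Of the positive frequencies we keep $|t|\le L\eta$, apply (\ref{main}),
and then let $L\to\infty$. The result is
\begin{equation}
\liminf_{\eta\to0}\frac1{\ln(1/\eta)}\int_\eta^{\tau_0}\sigma(\tau)\frac{d\tau}{\tau}
\ge\frac{K}{4\pi}\,\frac{E_T}{f^3}. \label{step}
\end{equation}
Thus the shift does not tend to a continuous function of frequency at
$\omega_X$. It has an upward step whose logarithmically averaged height is at
least the right side of (\ref{step}).

In closing we note the limits of these results. They are exact statements about
the second-order expression (\ref{G}), and they are lower bounds. A matching upper
bound would require control of the rest of the decay surface and has not been
obtained. Neither the sign of the shift nor the nonmonotonic damping along
$\Gamma$--L reported in Ref.~3 has been treated. In the actual dynamics the
divergence should be cut off by the damping of the transverse phonons themselves,
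as happens for magnons (Ref.~9). If this is modeled in the classical crystal by a
width $\eta$ proportional to $T$, then (\ref{main}) gives a damping at X of at
least a constant times $T\ln(1/T)$, in place of the usual linear law. Whether this
holds for the full nonlinear dynamics remains open.
\vskip 5mm

\underline{\bf references} \vskip 3mm

\parindent=0mm
1. A. A. Maradudin and A. E. Fein,
\underline{Phys. Rev.} 128 (1962), 2589.

2. R. A. Cowley,
\underline{Adv. Phys.} 12 (1963), 421.

3. M. I. Katsnelson, A. V. Trefilov, and K. Yu. Khromov,
``Characteristic features of anharmonic effects in the lattice dynamics of fcc
metals'', \underline{JETP Lett.} 69 (1999), 688; arXiv:cond-mat/0006205.

4. M. I. Katsnelson, A. F. Maksyutov, and A. V. Trefilov,
``Peculiarities of anharmonic effects in the lattice thermodynamics of fcc
metals'', arXiv:cond-mat/0201412.

5. X. Tang, C. W. Li, and B. Fultz,
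\underline{Phys. Rev.} 82(B) (2010), 184301;
X. Tang and B. Fultz,
\underline{Phys. Rev.} 84(B) (2011), 054303.

6. L. Chaput, A. Togo, I. Tanaka, and G. Hug,
``Phonon-phonon interactions in transition metals'', arXiv:1103.0137.

7. A. Glensk, B. Grabowski, T. Hickel et al.,
\underline{Phys. Rev. Lett.} 123 (2019), 235501.

8. L. Van Hove,
\underline{Phys. Rev.} 89 (1953), 1189.

9. M. E. Zhitomirsky and A. L. Chernyshev,
\underline{Rev. Mod. Phys.} 85 (2013), 219.

10. P. A. Igoshev and V. Yu. Irkhin,
``Giant density-of-states van Hove singularities in the face-centered cubic
lattice'', arXiv:2204.05815.

\end{document}
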